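\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathscr E}
\newcommand{\fF}{\mathfrak F}

\title{\bf The infrared bound for long-range percolation\\ below the upper critical dimension}
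\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bernoulli percolation on $\Z^d$ with edge probabilities $1-\exp(-\beta\|x-y\|^{-d-\alpha})$. We prove for every $d\geq 1$ and $0<\alpha<1$ that the Fourier transform of the two-point function satisfies
\[
\hat\tau_\beta(k)\asymp \frac{1}{\chi(\beta)^{-1}+\|k\|^{\alpha}}
\]
uniformly over $\beta\leq\beta_c$ and $k\in[-\pi,\pi]^d\setminus\{0\}$, where $\chi$ is the susceptibility. This solves a problem of Hutchcroft (2022) for these values of $\alpha$. They include the non-mean-field range $d/3<\alpha<1$ in dimensions one and two, and every one-dimensional model with a continuous transition. For the Euclidean norm we also obtain gradient estimates of every order, and we show that the critical two-point function solves an Ornstein--Zernike equation whose kernel decays like the edge probabilities. The proof uses neither the lace expansion nor reflection positivity, and has no small parameter.
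\end{abstract}

\section{Introduction}

Fix $d\geq1$ and a function $J:\Z^d\to[0,\infty)$ with $J(0)=0$ and $J(x)=J(-x)$. In \textbf{long-range percolation} with kernel $J$ and parameter $\beta\geq0$, the pairs $\{x,y\}$ are open independently, with probabilities $1-e^{-\beta J(y-x)}$. Denote the law of the model by $\bP_\beta$, the cluster of the origin by $K$, and the threshold for the existence of an infinite cluster by $\beta_c$. The \textbf{two-point function} and the \textbf{susceptibility} are
\[
\tau_\beta(x)=\bP_\beta(0\leftrightarrow x)\qquad\text{and}\qquad\chi(\beta)=\bE_\beta|K|=\sum_x\tau_\beta(x),
\]
and $\chi(\beta)<\infty$ for $\beta<\beta_c$ \cite{AB}. We write $\|\cdot\|=\|\cdot\|_\infty$ and $\langle x\rangle=\max\{1,\|x\|\}$, and assume throughout that
\begin{equation}\label{eq:J}
c\|x\|^{-d-\alpha}\leq J(x)\leq C\|x\|^{-d-\alpha}\qquad\text{for all }x\neq0
\end{equation}
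for some positive constants $c$, $C$ and $\alpha$. The transition is continuous for $\alpha<d$ \cite{Berger} and discontinuous for $\alpha=d=1$ \cite{AN}.

\medskip

\textbf{Critical exponents.}
The model is expected to have mean-field critical behaviour when $d>\min\{6,3\alpha\}$, and not when $d<\min\{6,3\alpha\}$. A prediction going back to Sak \cite{Sak} is that $\tau_{\beta_c}$ does not notice this change: it should decay like $\|x\|^{-d+\alpha}$ for all $\alpha$ up to a crossover value, beyond which the model behaves like a short-range one. Hutchcroft \cite{H22} proved a spatially averaged upper bound of this order for every $\alpha<d$, and B\"aumler and Berger \cite{BB} proved the averaged lower bound for $\alpha<1$. Hutchcroft then removed the averaging in the latter range \cite[Theorem 1.4]{H24}: if \eqref{eq:J} holds with $0<\alpha<1$ then
\begin{equation}\label{eq:pointwise}
\tau_{\beta_c}(x)\asymp\langle x\rangle^{-d+\alpha}\qquad\text{for all }x\in\Z^d.
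\end{equation}
The models with $d/3<\alpha<1$ are indeed not mean-field. For a class of kernels containing the pure powers, their volume tail exponent is $\delta=(d+\alpha)/(d-\alpha)>2$ \cite{H25}.

\medskip

\textbf{Infrared bounds.}
The second strengthening proposed in \cite[Section 4]{H22} is the \emph{infrared bound} $\hat\tau_{\beta_c}(k)\preceq\|k\|^{-\alpha}$, where $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. This does not follow from \eqref{eq:pointwise}. For example, $(2+(-1)^{x_1})\langle x\rangle^{-d+\alpha}$ has the same order as $\tau_{\beta_c}$, but its transform blows up at $k=\pi e_1$. Because $\tau_{\beta_c}$ is not summable, an infrared bound is a statement about cancellation, and it requires the two-point function to be smooth with an explicit rate.

There are two standard sources of such information. Reflection positivity gives infrared bounds \cite{FSS,FILS} and gradient estimates \cite{ADC} for many spin systems, but the resulting Gaussian domination argument is not available for percolation. The lace expansion gives infrared bounds for percolation \cite{HS,HHS}, but only above the upper critical dimension and in the presence of a small parameter. We are not aware of an earlier infrared bound for long-range percolation on $\Z^d$ with $d<3\alpha$.

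\medskip

\textbf{Our results.}
Let $\nabla_jf(x)=f(x+e_j)-f(x)$, and write $\nabla^\gamma=\nabla_1^{\gamma_1}\cdots\nabla_d^{\gamma_d}$ for a multi-index $\gamma$. We call $J$ \textbf{regular of order $M$} if
\[
\sup_x\,\langle x\rangle^{d+\alpha+|\gamma|}\,|\nabla^\gamma J(x)|<\infty\qquad\text{whenever }|\gamma|\leq M.
\]
The $(-d-\alpha)$th power of any norm is regular of order $1$, and that of the Euclidean norm is regular of every order. The symbols $\preceq$, $\succeq$ and $\asymp$ hide positive constants that may depend on $d$, $\alpha$, $J$ and the orders of the differences or derivatives involved. They never depend on $\beta$, or on any position, frequency or scale.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $0<\alpha<1$. If $J$ satisfies \eqref{eq:J} and is regular of order $1$ then
\[
\hat\tau_\beta(k)\asymp\frac1{\chi(\beta)^{-1}+\|k\|^\alpha}
\]
for every $0\leq\beta\leq\beta_c$ and $k\in[-\pi,\pi]^d\setminus\{0\}$. In particular, $\hat\tau_{\beta_c}(k)\asymp\|k\|^{-\alpha}$.
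\end{theorem}

Here $\hat\tau_{\beta_c}$ denotes the integrable function whose Fourier coefficients are $\tau_{\beta_c}$. It is part of the theorem that this function exists and is continuous away from $0$. The theorem says that, as a quadratic form, the two-point function is comparable to the massive fractional Green's function $((-\Delta)^{\alpha/2}+\chi^{-1})^{-1}$, above and below the upper critical dimension alike.

\begin{theorem}\label{thm:smooth}
Let $d\geq1$ and $0<\alpha<1$. If $J$ satisfies \eqref{eq:J} and is regular of every order then
\[
|\nabla^\gamma\tau_\beta(x)|\preceq\langle x\rangle^{-d+\alpha-|\gamma|}\qquad\text{and}\qquad|\partial^\gamma\hat\tau_\beta(k)|\preceq\|k\|^{-\alpha-|\gamma|}
\]
for every multi-index $\gamma$, $0\leq\beta\leq\beta_c$, $x\in\Z^d$ and $k\in[-\pi,\pi]^d\setminus\{0\}$.
\end{theorem}

\textbf{The Ornstein--Zernike equation.}
The main output of the lace expansion is a convolution equation for $\tau_{\beta_c}$ with a summable kernel. Equations of this kind are known throughout the subcritical phase of the random connection model \cite{LZ}, and at criticality in high effective dimension \cite{HS,CS,HHLM}. When $d<3\alpha$ the triangle diagram, which controls the expansion, diverges. The equation holds nonetheless.

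\begin{corollary}\label{cor:OZ}
Under the hypotheses of Theorem \ref{thm:smooth} there is a unique $\mathcal C\in\ell^1(\Z^d)$ such that
\[
\tau_{\beta_c}=\delta_0+\mathcal C*\tau_{\beta_c}.
\]
It satisfies $\sum_x\mathcal C(x)=1$ and $|\mathcal C(x)|\preceq\langle x\rangle^{-d-\alpha}$, and it is not $o(\|x\|^{-d-\alpha})$.
\end{corollary}

\begin{remark}
The problem in \cite{H22} is posed for all $0<\alpha<d$ and assumes only the lower bound in \eqref{eq:J}. We fall short of this in two ways: we need $\alpha<1$, which is a restriction when $d\geq2$, and we need the upper bound in \eqref{eq:J} together with regularity of order $1$. In particular, we do not enlarge the range of $\alpha$ in which Sak's prediction is known.
\end{remark}

\textbf{About the proof.}
Let $r=\|x\|$ and let $z$ be a vector of length $t\ll r$. To compare $\tau(x)$ with $\tau(x+z)$, cut out a box around $x$, move it by $z$ together with the configuration inside it, and repair the seam. The edges that have to be resampled carry total weight of order $r^{d-1}t^{1-\alpha}$, so by \eqref{eq:pointwise} and the BK inequality the relative error is $O((t/r)^{1-\alpha})$. The observation that short edges across the boundary of a box are negligible for $\alpha<1$ comes from \cite{BB,H24}. However, the infrared bound needs an exponent larger than $\alpha$, so this argument is not enough when $\alpha\geq1/2$.

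We therefore move $n$ nested boxes independently. The $n$th difference of $\tau$ becomes a mixed difference over $n$ separate repairs, which vanishes unless all of them matter at once. We would like to gain a small factor from each repair. The difficulty is that the repairs may matter for different paths, and the tree-graph bound on the resulting network loses a power of $r$ at each branch point when $d<3\alpha$. A classical fact about Boolean functions gets around this. If many repairs matter at once, then many of them lie either on a single path or in a single minimal cut. In both cases the endpoints of the resampled edges can be joined \emph{in pairs} by disjoint paths. No branch point is summed over, and the BK inequality loses nothing. Taking $n$ large gives as high a power of $t/r$ as the regularity of $J$ allows.

The lower bound is a separate argument. It writes $\hat\tau_\beta(k)$ as a sum of non-negative contributions from the possible clusters, and keeps those that have most of their mass within one wavelength of the origin.

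\section{Proof}

We fix $0<\alpha<1$ and a kernel satisfying \eqref{eq:J}, and let $\beta\leq\beta_c$. Write $[N]=\{1,\ldots,N\}$, $\Lambda_R=\{x\in\Z^d:\|x\|\leq R\}$ and $g(x)=\langle x\rangle^{-d+\alpha}$. By \eqref{eq:pointwise} and monotonicity,
\begin{equation}\label{eq:g}
\tau_\beta(x)\preceq g(x).
\end{equation}
Percolation with a symmetric kernel $Q(u,v)$ on a countable set means that $\{u,v\}$ is open with probability $1-e^{-\beta Q(u,v)}$. A union of independent configurations is then percolation with the sum of their kernels.

\subsection{Mixed differences of connection probabilities}\label{sec:mixed}

Let $N\geq1$ and let $Q_0,\ldots,Q_N$ be non-negative symmetric kernels on $\Z^d$ with $\sum_iQ_i(u,v)\leq J(v-u)$. Let $\omega_0,\ldots,\omega_N$ be independent configurations with these kernels. For $A\subseteq[N]$ let $\omega_A$ be the union of $\omega_0$ and the $\omega_i$ with $i\in A$. We regard $\omega_A$ as a multigraph in which each edge remembers its index. Fix $y\in\Z^d$. The quantity we wish to bound is
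\[
D=\sum_{A\subseteq[N]}(-1)^{N-|A|}\,\bP(0\leftrightarrow y\text{ in }\omega_A).
\]

Given a non-empty set $B\subseteq[N]$, consider the $2|B|+2$ \textbf{terminals} $0$, $y$ and $(u_i,v_i)_{i\in B}$. A partition of the terminals into pairs is \textbf{proper} if no $u_i$ is paired with its own $v_i$. Define
\[
\cD(B)=\sum_{\pi\text{ proper}}\ \sum_{(u_i,v_i)_{i\in B}}\ \prod_{i\in B}Q_i(u_i,v_i)\prod_{\{a,b\}\in\pi}g(a-b),
\]
where each $u_i$ and $v_i$ ranges over $\Z^d$.

\begin{prop}\label{prop:mixed}
With constants that may also depend on $N$, we have
\[
|D|\preceq\min_{i\in[N]}\cD(\{i\})\qquad\text{and}\qquad|D|\preceq\max\bigl\{\cD(B):B\neq\emptyset,\ |B|\geq\sqrt N-1\bigr\}.
\]
\end{prop}

We begin with the Boolean fact mentioned above. It is the monotone case of the standard bound on decision tree depth by the product of the two certificate complexities (see \cite{BdW}), and we include the short proof. Let $h$ be an increasing $\{0,1\}$-valued function on the subsets of $[N]$. A \textbf{minterm} of $h$ is a minimal set $A$ with $h(A)=1$. A \textbf{cut} of $h$ is a minimal set $Z$ with $h([N]\setminus Z)=0$.

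\begin{lemma}\label{lem:boolean}
If $\sum_A(-1)^{N-|A|}h(A)\neq0$ then $h$ has a minterm or a cut with at least $\sqrt N$ elements.
\end{lemma}

\begin{proof}
The sum is the coefficient of the monomial of degree $N$ when $h$ is written as a multilinear polynomial in the variables $\one(i\in A)$. It therefore suffices to show that $h$ has degree at most $ab$ if its minterms have size at most $a$ and its cuts have size at most $b$. We induct on $b$. The claim is trivial for constant $h$, which covers the case $b=0$. Otherwise choose a minterm $A$, and note that $A$ meets every cut. Fix the variables indexed by $A$ in any way. Each minterm of the restricted function is contained in a minterm of $h$. Each of its cuts is of the form $Z\setminus A$ for a cut $Z$ of $h$, and so has size at most $b-1$. Every such restriction thus has degree at most $a(b-1)$, and $h$ has degree at most $a+a(b-1)$.
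\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
Let $\sE(B)$ be the event that there are edges $\{u_i,v_i\}\in\omega_i$ for $i\in B$, a proper pairing of the terminals, and paths in $\omega_{[N]}$ joining the paired terminals, such that these edges and paths are all edge-disjoint. Paths of length zero are allowed. Since $\omega_{[N]}$ is dominated by $\bP_\beta$, a union bound, the BK inequality \cite{BK} and \eqref{eq:g} give
\begin{equation}\label{eq:BK}
\bP(\sE(B))\preceq\cD(B).
\end{equation}

Let $h(A)=\one(0\leftrightarrow y\text{ in }\omega_A)$ and $H=\sum_A(-1)^{N-|A|}h(A)$, so that $|D|=|\bE H|\leq2^N\bP(H\neq0)$. Suppose that $H\neq0$. For each $i$ there is then a set $A$ with $h(A)=0$ and $h(A\cup\{i\})=1$. A simple path from $0$ to $y$ in $\omega_{A\cup\{i\}}$ must use an edge of $\omega_i$, so $\sE(\{i\})$ holds. This proves the first bound. For the second, it suffices by \eqref{eq:BK} to show that $\sE(B)$ holds for some non-empty $B$ with $|B|\geq\sqrt N-1$. Lemma \ref{lem:boolean} leaves two cases.

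Suppose first that $h$ has a minterm $A$ with $|A|\geq\sqrt N$. Take a simple path from $0$ to $y$ in $\omega_A$. By minimality it uses an edge of $\omega_i$ for each $i\in A$. Choose one such edge for each $i$. Removing these edges breaks the path into $|A|+1$ segments that pair the terminals properly, so $\sE(A)$ holds.

Suppose instead that $h$ has a cut $Z$ with $|Z|\geq\sqrt N$. Let $T_1$ be the cluster of $0$ in $\omega_{[N]\setminus Z}$, so that $y\notin T_1$. By minimality, for each $i\in Z$ there is a path from $0$ to $y$ in $\omega_{[N]\setminus Z}\cup\omega_i$. Let $u_i$ be its last vertex in $T_1$ and let $v_i$ be the next vertex. The edge it uses between them leaves $T_1$, and so belongs to $\omega_i$. Let $T_2$ be the union over $i\in Z$ of the parts of these paths from $v_i$ to $y$. This is a connected graph that has no vertex in common with $T_1$. Choose $B\subseteq Z$ of odd size at least $|Z|-1$. Then $T_1$ contains the even number of terminals $0,(u_i)_{i\in B}$, and $T_2$ contains the even number of terminals $y,(v_i)_{i\in B}$.

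In a connected graph, any list of an even number of vertices can be paired by edge-disjoint paths. Indeed, choose the pairing and the paths to minimize the total length. If two of the paths shared an edge, we could delete it from both and pair their endpoints differently, reducing the total length. Apply this in $T_1$ and in $T_2$. The resulting pairing is proper, and its paths avoid the chosen edges $\{u_i,v_i\}$ because those edges run between $T_1$ and $T_2$. Thus $\sE(B)$ holds.
\end{proof}

\subsection{Shifting nested boxes}

Write $\Delta_zf(x)=f(x+z)-f(x)$. The following estimate is the core of the paper.

\begin{prop}\label{prop:differences}
Let $M\geq1$ and suppose that $J$ is regular of order $M$. There exist an integer $n$ and a constant $c_0>0$ such that
\[
|\Delta_z^n\tau_\beta(x)|\preceq\Bigl(\frac t{\|x\|}\Bigr)^M\|x\|^{-d+\alpha}
\]
whenever $\beta\leq\beta_c$, $x\in\Z^d$, and $z=te_j$ for some $j\in[d]$ and some integer $1\leq t\leq c_0\|x\|$.
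\end{prop}

Let $\kappa=\min\{\alpha,1-\alpha\}$ and fix $n$ such that
\begin{equation}\label{eq:n}
\sqrt{n/(M+1)}-1\geq M/\kappa.
\end{equation}
Constants may depend on $n$ from now on. Fix $x$ and $z$, and put
\[
r=\|x\|,\qquad\eps=t/r,\qquad\rho=\lfloor r/2n\rfloor,\qquad\ell(u)=\|u-x\|.
\]
We take $c_0$ small enough that $16(n+2)t\leq\rho$, so that in particular $\rho\asymp r$. We will decrease $c_0$ once more below.

For $i\in[n]$ define the boxes $U_i^-=\{\ell<i\rho-t\}$ and $U_i^+=\{\ell\leq i\rho+t\}$. The \textbf{shells} are
\[
R_0=U_1^-,\qquad R_i=U_{i+1}^-\setminus U_i^+\quad(1\leq i<n),\qquad R_n=\Z^d\setminus U_n^+,
\]
so that $x\in R_0$ and $0\in R_n$. The \textbf{seams} are
\[
W_i^a=U_i^+\setminus(U_i^-+az)\qquad(i\in[n],\ a\in\{0,1\}),
\]
and we note that $|\ell-i\rho|\leq2t$ on $W_i^a$. Let $V$ be the \emph{disjoint} union of the shells and seams, which we call the \textbf{pieces} of $V$. When adding elements of $V$ or measuring distances we use the underlying points of $\Z^d$. We say that the elements of $R_i$ and $W_i^a$ have \textbf{level} $i$.

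For $s\in\{0,1\}^n$, let $V_s\subseteq V$ consist of all the shells and the seams $W_1^{s_1},\ldots,W_n^{s_n}$. Put $z_i=(s_{i+1}+\cdots+s_n)z$, and define $\varphi_s(u)=u+z_i$ for $u$ of level $i$. Since $z_{i-1}=z_i+s_iz$, we have
\[
U_1^-+z_0\ \subseteq\ U_1^++z_1\ \subseteq\ U_2^-+z_1\ \subseteq\ U_2^++z_2\ \subseteq\ \cdots\ \subseteq\ U_n^++z_n=U_n^+.
\]
The map $\varphi_s$ takes $R_0$ onto the first of these boxes, takes $W_1^{s_1},R_1,\ldots,W_n^{s_n}$ onto their successive differences, and fixes $R_n$. It is therefore a bijection from $V_s$ to $\Z^d$. It moves points by at most $nt$, fixes $0$, and sends $x$ to $x+|s|z$, where $|s|=\sum_is_i$. Hence percolation on $V$ with kernel
\[
J_s(u,v)=\one(u,v\in V_s)\,J(\varphi_s(v)-\varphi_s(u))
\]
connects $0$ to $x$ with probability $\tau_\beta(x+|s|z)$.

We next split $J_s$ into a fixed part and a bounded number of small parts that are switched on and off by $s$. To measure smallness, define the following subsets of $\Z^d$:
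\[
A_i=\{|\ell-i\rho|\leq\rho/4\},\qquad W=\bigcup_{i\in[n]}\{|\ell-i\rho|\leq(n+2)t\}.
\]
Note that $\varphi_s$ maps every seam of $V_s$ into $W$. Define also the weights
\[
w(u)=(1+\ell(u)/r)^{-d-\alpha}\qquad\text{and}\qquad\nu(u)=r^{-d}\bigl[w(u)+\eps^{-\alpha}\one(u\in W)\bigr].
\]
We claim that
\begin{equation}\label{eq:nu}
\sum_u\nu(u)\preceq1\qquad\text{and}\qquad\sup_{y}\sum_u\nu(u)g(u-y)\preceq r^{-d+\alpha}.
\end{equation}
The first bound holds because $\sum_uw(u)\preceq r^d$ and $|W|\preceq tr^{d-1}$. For the second, splitting according to whether $\|u-y\|\leq r$ gives $\sum_uw(u)g(u-y)\preceq r^\alpha$. Since $\alpha<1$, the sum of $g(\cdot-y)$ over a coordinate hyperplane at distance $h$ from $y$ is $O((1+h)^{\alpha-1})$. The set $W$ is covered by $O(1)$ coordinate slabs of thickness $O(t)$, so $\sum_{u\in W}g(u-y)\preceq t^\alpha$, and the claim follows.

\begin{lemma}\label{lem:decomposition}
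If $c_0$ is sufficiently small, there exist a non-negative symmetric kernel $Q_0$ on $V$ and an index set $\fF$ of size $O(1)$ as follows. Each $F\in\fF$ carries a non-negative symmetric kernel $Q_F$ on $V$, a non-empty set $I_F\subseteq[n]$, and an assignment $a_F\in\{0,1\}^{I_F}$. Each $F$ is labelled either \emph{local} or \emph{diffuse}. Let $\fF_s=\{F:s|_{I_F}=a_F\}$. Then the following hold for every $s\in\{0,1\}^n$, where in \emph{(ii)} and \emph{(iii)} we restrict to $V_s$ and identify it with $\Z^d$ through $\varphi_s$.
\begin{enumerate}
\item[\emph{(i)}] $Q_0+\sum_{F\in\fF_s}Q_F=J_s$ on every pair with at least one element in $V_s$.
\item[\emph{(ii)}] There are $n$ local elements of $\fF_s$, one with $I_F=\{i\}$ for each $i\in[n]$. Its kernel is supported on $A_i\times A_i$ and satisfies $\sum_{u,v}Q_F(u,v)\preceq\eps^\kappa r^{d-\alpha}$.
\item[\emph{(iii)}] Every diffuse $F\in\fF_s$ satisfies $Q_F(u,v)\preceq\eps^\kappa r^{d-\alpha}\nu(u)\nu(v)$. If $|I_F|\geq M+2$ then the same holds with $\eps^M$ in place of $\eps^\kappa$.
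\end{enumerate}
\end{lemma}

\begin{proof}
We take one local index for each $(i,a)\in[n]\times\{0,1\}$, and one diffuse index for each non-empty $I\subseteq[n]$ and $a\in\{0,1\}^I$. We define the kernels one pair at a time, distinguishing three kinds of pair $\{u,v\}$.

\emph{Pairs in the same piece.} Set $Q_0(u,v)=J(v-u)$ and $Q_F(u,v)=0$ for all $F$. This equals $J_s(u,v)$ whenever the piece belongs to $V_s$.

\emph{Pairs in different pieces with $\|u-v\|\leq\rho/8$.} There is a unique $i\in[n]$ such that $|\ell-i\rho|\leq\rho/8+2t$ at both points, and each point lies in $R_{i-1}$, $W_i^0$, $W_i^1$ or $R_i$. Their images under $\varphi_s$ lie in $A_i$, and $J_s(u,v)$ depends only on $s_i$. Call its two values $J^0$ and $J^1$. We assign $\min\{J^0,J^1\}$ to $Q_0$, and $J^a-\min\{J^0,J^1\}$ to the local index $(i,a)$.

To prove (ii), consider first the pairs with a point in the seam $W_i^{s_i}$. The image of this seam is the difference of two nested boxes of side $O(r)$. Each of its points is within distance $O(t)$ of its complement, and $O(r^{d-1})$ of them are at any given distance $h\geq1$. These pairs therefore contribute at most a constant multiple of
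\[
r^{d-1}\sum_{h=1}^{O(t)}h^{-\alpha}\preceq r^{d-1}t^{1-\alpha}.
\]
The remaining pairs have $u\in R_{i-1}$ and $v\in R_i$. The vector $q=v-u$ then satisfies $\|q\|>2t$, so regularity gives $|J^0-J^1|=|J(q)-J(q-z)|\preceq t\|q\|^{-d-\alpha-1}$. There are $O(\|q\|r^{d-1})$ such pairs for each $q$, so they contribute at most a constant multiple of
\[
tr^{d-1}\sum_{\|q\|>2t}\|q\|^{-d-\alpha}\preceq r^{d-1}t^{1-\alpha}.
\]
Since $r^{d-1}t^{1-\alpha}=\eps^{1-\alpha}r^{d-\alpha}$, this proves (ii).

\emph{Pairs in different pieces with $\|u-v\|>\rho/8$.} Let $u$ and $v$ have levels $i\leq i'$, and let $q=v-u$. Then $J_s(u,v)=\one(u,v\in V_s)G(s)$, where
\[
G(s)=J\bigl(q-(s_{i+1}+\cdots+s_{i'})z\bigr)=\sum_{I\subseteq\{i+1,\ldots,i'\}}b_I\prod_{l\in I}s_l\qquad\text{with}\qquad b_I=\Delta_{-z}^{|I|}J(q).
\]
The operator $\Delta_{-z}$ is a sum of $t$ translates of $-\nabla_j$, and $\|q\|\geq2nt$. Regularity of order $M$ therefore gives
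\[
|b_I|\preceq\eps^{\min\{|I|,M\}}\|q\|^{-d-\alpha}.
\]
For each non-empty $I$ with $b_I<0$, substitute
\[
b_I\prod_{l\in I}s_l=b_I+|b_I|\sum_{a\neq(1,\ldots,1)}\one(s|_I=a).
\]
This changes the constant term $b_\emptyset=J(q)$ by $O(\eps\|q\|^{-d-\alpha})$. By the lower bound in \eqref{eq:J}, it stays non-negative if $c_0$ is small enough. We have now written $G$ as a linear combination of indicators $\one(s|_I=a)$, with $I=\emptyset$ allowed, whose coefficients are non-negative and $O(\eps^{\min\{|I|,M\}}\|q\|^{-d-\alpha})$.

The factor $\one(u,v\in V_s)$ is identically $1$ if both points lie in shells. Otherwise it vanishes identically or prescribes one or two coordinates of $s$. Multiplying out, we obtain $J_s(u,v)$ as a non-negative combination of indicators $\one(s|_I=a)$, in which each set $I$ has gained at most two elements. We assign the term with $I=\emptyset$ to $Q_0$, and every other term to the diffuse index $(I,a)$. This completes the definition, and (i) holds by construction.

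It remains to check (iii). At least one of $u,v$ lies outside $R_n$ and so has $\ell\leq r$. Since also $\|q\|\succeq r$, it follows that
\[
\|q\|^{-d-\alpha}\preceq r^{-d-\alpha}w(u)w(v)\preceq r^{d-\alpha}\nu(\varphi_s(u))\,\nu(\varphi_s(v)).
\]
If $u$ or $v$ lies in a seam then its image lies in $W$, and this bound improves by a factor of $\eps^\alpha$. If neither does, then every term with $I\neq\emptyset$ comes from a non-constant term of $G$, which carries a factor of $\eps$. Finally, a term with $|I|\geq M+2$ comes from a term of $G$ involving at least $M$ coordinates, which carries a factor of $\eps^M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:differences}]
For $\cF\subseteq\fF$, let $f(\cF)$ be the probability that $0$ is connected to $x$ in percolation on $V$ with kernel $Q_0+\sum_{F\in\cF}Q_F$, and let
\[
D(\cF)=\sum_{\cG\subseteq\cF}(-1)^{|\cF\setminus\cG|}f(\cG).
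\]
By Lemma \ref{lem:decomposition}(i) and M\"obius inversion, $\tau_\beta(x+|s|z)=f(\fF_s)=\sum_{\cF\subseteq\fF_s}D(\cF)$. Hence
\[
\Delta_z^n\tau_\beta(x)=\sum_s(-1)^{n-|s|}\tau_\beta(x+|s|z)=\sum_{\cF\subseteq\fF}D(\cF)\sum_{s\,:\,\cF\subseteq\fF_s}(-1)^{n-|s|}.
\]
The inner sum vanishes if some coordinate lies in none of the sets $I_F$ with $F\in\cF$, as we see by flipping that coordinate. There are $O(1)$ collections $\cF$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
|D(\cF)|\preceq\eps^Mr^{-d+\alpha}\qquad\text{whenever $\cF\subseteq\fF_s$ for some $s$ and $\textstyle\bigcup_{F\in\cF}I_F=[n]$.}
\end{equation}

Fix such $\cF$ and $s$. By (i), the kernel $Q_0+\sum_{F\in\cF}Q_F$ vanishes between $V_s$ and its complement, and is at most $J_s$ on $V_s$. After identifying $V_s$ with $\Z^d$ we are thus in the setting of Section \ref{sec:mixed}, with $N=|\cF|$, $y=x+|s|z$ and $D=D(\cF)$. Put $\eps_F=\eps^M$ if $|I_F|\geq M+2$ and $\eps_F=\eps^\kappa$ otherwise. We claim that
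\begin{equation}\label{eq:diagram}
\cD(B)\preceq r^{-d+\alpha}\prod_{F\in B}\eps_F\qquad\text{for every non-empty }B\subseteq\cF.
\end{equation}

To see this, fix a proper pairing, which consists of $|B|+1$ pairs. Bound each diffuse kernel by (iii). This produces a factor $\eps_Fr^{d-\alpha}$ and gives each of the two terminals its own weight $\nu$. Each such terminal now appears in just one factor of $g$, so by \eqref{eq:nu} we can sum over these terminals and obtain $O(r^{-d+\alpha})$ for every pair that contains at least one of them. The other terminals are $0$, $y$, and those of the local indices. The sets $\{0\},\{y\},A_1,\ldots,A_n$ are at distance $\succeq r$ from one another. Two local terminals lie in the same $A_i$ only if they belong to the same index, in which case they are not paired. Every remaining pair therefore also contributes $O(r^{-d+\alpha})$. Summing the local kernels using (ii), we obtain
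\[
\cD(B)\preceq\bigl(r^{-d+\alpha}\bigr)^{|B|+1}\prod_{F\in B}\eps_Fr^{d-\alpha},
\]
which is \eqref{eq:diagram}.

If some $F\in\cF$ has $|I_F|\geq M+2$, then \eqref{eq:goal} follows from \eqref{eq:diagram} and the first bound of Proposition \ref{prop:mixed}. Otherwise $N\geq n/(M+1)$, because the sets $I_F$ cover $[n]$. Every $B$ with $|B|\geq\sqrt N-1$ then has $\kappa|B|\geq M$ by \eqref{eq:n}, and \eqref{eq:goal} follows from the second bound of Proposition \ref{prop:mixed}.
\end{proof}

\subsection{Upper bounds on the Fourier transform}

We now turn Proposition \ref{prop:differences} into cancellation for oscillatory sums.

\begin{lemma}\label{lem:oscillatory}
Suppose that $J$ is regular of order $M$. Let $r\geq1$, and let $\psi$ be a function on $\Z^d$ that is supported on $\{r/2\leq\|x\|\leq2r\}$ and satisfies $|\nabla^\gamma\psi|\preceq r^{-|\gamma|}$ for $|\gamma|\leq M$. Then
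\[
\Bigl|\sum_x\tau_\beta(x)\psi(x)e^{ik\cdot x}\Bigr|\preceq r^\alpha(1+r\|k\|)^{-M}\qquad\text{for all $\beta\leq\beta_c$ and $k\in[-\pi,\pi]^d$.}
\]
\end{lemma}

\begin{proof}
The sum is $O(r^\alpha)$ by \eqref{eq:g}, so we may assume that $r\|k\|$ exceeds a large constant. Choose $j$ with $|k_j|=\|k\|$, and put $t=\lceil\pi/(2\|k\|)\rceil$ and $z=te_j$. Then $t\asymp\|k\|^{-1}$ and $\pi/2\leq|k\cdot z|\leq3\pi/2$, so that $\zeta=e^{-ik\cdot z}$ satisfies $|\zeta-1|\geq1$. Write $e_k(x)=e^{ik\cdot x}$ and $X=\Delta_{-z}$, which is the transpose of $\Delta_z$. For any function $\phi$ we have
\[
X(e_k\phi)=e_k\,(\zeta-1+\zeta X)\phi.
\]
Let $n$ be as in Proposition \ref{prop:differences}, and let $P_1(X)$ be the Taylor polynomial of degree $M-1$ of $(\zeta-1+\zeta X)^{-n}$ at $X=0$. Then
\[
1=(\zeta-1+\zeta X)^nP_1(X)+P_2(X)X^M
\]
for a polynomial $P_2$, and both $P_1$ and $P_2$ have bounded degree and bounded coefficients. It follows that $e_k\psi=X^n(e_kP_1(X)\psi)+e_kP_2(X)X^M\psi$. Summation by parts gives
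\[
\sum_x\tau_\beta\,\psi\, e_k=\sum_x(\Delta_z^n\tau_\beta)\,e_k\,P_1(X)\psi+\sum_x\tau_\beta\,e_k\,P_2(X)X^M\psi.
\]
As $t/r$ is small, both sums on the right are supported on $\{r/4\leq\|x\|\leq4r\}$. The first is $O(r^\alpha(t/r)^M)$ by Proposition \ref{prop:differences}. The same bound holds for the second by \eqref{eq:g}, since $|X^M\psi|\preceq(t/r)^M$.
\end{proof}

Fix a smooth function $\phi:\R^d\to[0,1]$ that equals $1$ on $[-1/2,1/2]^d$ and is supported in $(-1,1)^d$. For $r\in\{1,2,4,\ldots\}$ put $\psi_r(x)=\phi(x/2r)-\phi(x/r)$. These functions satisfy the hypotheses of Lemma \ref{lem:oscillatory} for every $M$, and
\begin{equation}\label{eq:dyadic}
\tau_\beta=\delta_0+\sum_r\tau_\beta\psi_r.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Lemma \ref{lem:oscillatory} with $M=1$ gives
\begin{equation}\label{eq:upper}
1+\sum_r\bigl|\widehat{\tau_\beta\psi_r}(k)\bigr|\preceq\sum_r\frac{r^\alpha}{1+r\|k\|}\preceq\|k\|^{-\alpha}
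\end{equation}
for all $\beta\leq\beta_c$ and $k\neq0$, since $0<\alpha<1$. The Fourier transform of the series \eqref{eq:dyadic} therefore converges locally uniformly away from $0$. It also converges in $L^1$, since $\|k\|^{-\alpha}$ is integrable. Its sum is a function that is continuous away from $0$ and has Fourier coefficients $\tau_\beta$, and this is $\hat\tau_\beta$. Combining \eqref{eq:upper} with the trivial bound $|\hat\tau_\beta|\leq\chi(\beta)$ proves the claim.
\end{proof}

Each $\tau_\beta(x)$ is left-continuous in $\beta$, being a supremum of continuous increasing functions. By dominated convergence in \eqref{eq:upper}, and by the lower bound in \eqref{eq:pointwise},
\begin{equation}\label{eq:limit}
\hat\tau_\beta(k)\to\hat\tau_{\beta_c}(k)\text{ for each }k\neq0\qquad\text{and}\qquad\chi(\beta)\to\chi(\beta_c)=\infty\qquad\text{as }\beta\uparrow\beta_c.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
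Take $M=d+|\gamma|+1$. The operator $\nabla^\gamma$ has a Fourier multiplier of modulus at most $\|k\|^{|\gamma|}$, so Fourier inversion and Lemma \ref{lem:oscillatory} give
\[
|\nabla^\gamma(\tau_\beta\psi_r)(x)|\preceq\int_{[-\pi,\pi]^d}\|k\|^{|\gamma|}\,r^\alpha(1+r\|k\|)^{-M}\,dk\preceq r^{-d+\alpha-|\gamma|}.
\]
The only terms of \eqref{eq:dyadic} that contribute to $\nabla^\gamma\tau_\beta(x)$ are the $O(1)$ terms with $r\asymp\langle x\rangle$, together with $\delta_0$ when $x$ is bounded. This proves the first estimate. For the second, apply Lemma \ref{lem:oscillatory} to $(x/r)^\gamma\psi_r(x)$ to obtain
\[
\bigl|\partial^\gamma\widehat{\tau_\beta\psi_r}(k)\bigr|\preceq r^{\alpha+|\gamma|}(1+r\|k\|)^{-M}.
\]
The sum over $r$ converges locally uniformly away from $0$ and is $O(\|k\|^{-\alpha-|\gamma|})$.
\end{proof}

\subsection{The lower bound}

By \eqref{eq:limit} it suffices to prove the lower bound in Theorem \ref{thm:main} for $\beta<\beta_c$. We fix such a $\beta$ and drop it from the notation. Regularity of $J$ plays no role in this subsection. As in \cite{H25}, we compare $K$ with a cluster that uses only short edges. For $L\geq1$ let $K_L$ be the set of points joined to $0$ by open edges of length at most $L$.

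\begin{lemma}\label{lem:cutoff}
We have $\bE|K_L|\preceq L^\alpha$ and $\bE|K_L\setminus\Lambda_R|\preceq L^\alpha(L/R)^{1-\alpha}$ for all $R\geq L\geq1$.
\end{lemma}

\begin{proof}
Fix an integer $p$ with $p(1-\alpha)\geq1$, and suppose that $r=\|x\|\geq8(p+1)L$. Consider a simple path from $0$ to $x$ whose edges have length at most $L$. For each $i\in[p]$, take the edge by which it first leaves $\Lambda_{ir/(p+1)}$. These $p$ edges occur in order, and they are at distance $\succeq r$ from each other and from $0$ and $x$. The total $J$-weight of the edges of length at most $L$ that leave one of these boxes is at most a constant multiple of $r^{d-1}\sum_{\|q\|\leq L}\|q\|J(q)\preceq r^{d-1}L^{1-\alpha}$. By the BK inequality and \eqref{eq:g},
\[
\bP(x\in K_L)\preceq(r^{-d+\alpha})^{p+1}(r^{d-1}L^{1-\alpha})^p\leq r^{-d+\alpha}\,L/r.
\]
Thus $\bP(x\in K_L)\preceq g(x)\min\{1,L/\langle x\rangle\}$ for every $x$, and both claims follow by summation.
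\end{proof}

For an integer $n\geq1$ let $m(n)=\bE[|K|\wedge n]$. Condition on $K_L$, which depends only on the edges of length at most $L$ that touch it. Call $(u,v)$ an \textbf{exit} if $u\in K_L$, $v\notin K_L$ and $\|u-v\|>L$. The exits and the edges with both endpoints outside $K_L$ are still independent with their original probabilities, and the exits have total $J$-weight $O(|K_L|L^{-\alpha})$. Let $K'(v)$ be the cluster of $v$ in the graph with $K_L$ removed. Then $K\setminus K_L$ is the union of the sets $K'(v)$ over the open exits $(u,v)$. The random variable
\[
Y_n=\sum_{\text{open exits }(u,v)}|K'(v)|\wedge n
\]
therefore satisfies $Y_n\geq|K\setminus K_L|\wedge n$. Since $K'(v)$ is stochastically dominated by the full cluster of $v$,
\begin{equation}\label{eq:Y}
\bE[Y_n\mid K_L]\preceq|K_L|\,L^{-\alpha}m(n)\qquad\text{and}\qquad\bE\bigl[Y_n;\,|K_L|\leq n\bigr]\preceq L^{-\alpha}m(n)^2.
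\end{equation}
The second bound follows from the first because $|K_L|\one(|K_L|\leq n)\leq|K|\wedge n$.

The next lemma says that a cluster that has reached size $n$ has a definite chance of stopping at a comparable size.

\begin{lemma}\label{lem:stopping}
There is an integer $B$, independent of $\beta$, such that $\bE[|K|;\,|K|\leq Bn]\succeq m(Bn)$ for every integer $n\geq1$.
\end{lemma}

\begin{proof}
Since $m(Bn)\leq Bm(n)$, it suffices to bound the left side below by a constant multiple of $m=m(n)$. Let $\theta=\bP(|K|>n)$, so that $m=\bE[|K|;\,|K|\leq n]+n\theta$. We may therefore assume that $m/2\leq n\theta\leq m$.

Define $L$ by $L^\alpha=Am$, where $A\geq1$ is a constant. By \eqref{eq:Y} and Markov's inequality,
\[
\bP\bigl(|K|>n,\ |K_L|\leq n/2\bigr)\leq\frac2n\bE\bigl[Y_n;\,|K_L|\leq n\bigr]\preceq\frac m{An},
\]
and we fix $A$ large enough that this probability is at most $\theta/4$. By Lemma \ref{lem:cutoff} we can then fix a constant $B_1$ with $\bP(|K_L|>B_1n)\leq\theta/4$. Hence
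\[
\bP\bigl(n/2<|K_L|\leq B_1n\bigr)\geq\theta/2.
\]

Condition on a value of $K_L$ in this range, and call an exit $(u,v)$ \emph{bad} if $|K'(v)|>n$. Given also the configuration outside $K_L$, the probability that no bad exit is open equals $e^{-S}$, where $S$ is $\beta$ times the total $J$-weight of the bad exits. We have
\[
\bE[S\mid K_L]\preceq B_1nL^{-\alpha}\theta\leq B_1/A,
\]
so by Jensen's inequality no bad exit is open with conditional probability at least some constant $c_1>0$. On this event $|K\setminus K_L|\leq Y_n$. By \eqref{eq:Y} we also have $\bE[Y_n\mid K_L]\preceq B_1n/A$, so there is a constant $B_2$ with $\bP(Y_n>B_2n\mid K_L)\leq c_1/2$. Taking $B=\lceil B_1+B_2\rceil$, we conclude that $\bP(n/2<|K|\leq Bn)\geq c_1\theta/4$. Thus $\bE[|K|;\,|K|\leq Bn]\geq c_1n\theta/8\geq c_1m/16$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Translation invariance gives $\bP(K=S)=\bP(K=S-u)$ for every finite set $S$ containing $0$ and $u$. Averaging over the choice of root, we obtain for every $1\leq n\leq\infty$ that
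\[
\bE\Bigl[\sum_{x\in K}e^{ik\cdot x};\,|K|\leq n\Bigr]=\bE\Bigl[\frac1{|K|}\Bigl|\sum_{x\in K}e^{ik\cdot x}\Bigr|^2;\,|K|\leq n\Bigr].
\]
The right side is increasing in $n$ and equals $\hat\tau(k)$ when $n=\infty$. Let $R=1/(d\|k\|)$, so that $\cos(k\cdot x)\geq1/2$ on $\Lambda_R$. Then
\begin{equation}\label{eq:lower}
\hat\tau(k)\geq\bE\Bigl[\sum_{x\in K}\cos(k\cdot x);\,|K|\leq n\Bigr]\geq\frac12\bE\bigl[|K|;\,|K|\leq n\bigr]-\frac32\bE\bigl[|K\setminus\Lambda_R|;\,|K|\leq n\bigr].
\end{equation}

Let $n$ be a multiple of $B$, so that the first term on the right is $\succeq m(n)$ by Lemma \ref{lem:stopping}. Let $L^\alpha=Am(n)$ for a new constant $A\geq1$. If $R\geq L$ then Lemma \ref{lem:cutoff} and \eqref{eq:Y} give
\[
\bE\bigl[|K\setminus\Lambda_R|;\,|K|\leq n\bigr]\leq\bE|K_L\setminus\Lambda_R|+\bE\bigl[Y_n;\,|K_L|\leq n\bigr]\preceq\Bigl(A(L/R)^{1-\alpha}+\frac1A\Bigr)m(n).
\]
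Choosing first $A$ large and then $L/R$ small, we find a constant $c_2>0$ such that
\[
\hat\tau(k)\succeq m(n)\qquad\text{whenever $n$ is a multiple of $B$ and $m(n)\leq c_2\|k\|^{-\alpha}$.}
\]
The sequence $(m(2^jB))_{j\geq0}$ starts at a value of at most $B$, at most doubles at each step, and increases to $\chi$. If $c_2\|k\|^{-\alpha}\geq B$, it follows that $\hat\tau(k)\succeq\min\{\chi,\|k\|^{-\alpha}\}$. Otherwise $\|k\|\succeq1$, and the first inequality in \eqref{eq:lower} with $n=1$ gives $\hat\tau(k)\geq\bP(|K|=1)\succeq1$, which suffices.
\end{proof}

\section{The Ornstein--Zernike equation}

\begin{proof}[Proof of Corollary \ref{cor:OZ}]
Let $h(k)=1/\hat\tau_{\beta_c}(k)$ for $k\neq0$ and $h(0)=0$, viewed as a function on the torus. By Theorem \ref{thm:main}, $h$ is continuous and $h(k)\asymp\|k\|^\alpha$. The derivative $\partial^\gamma h$ is a linear combination of terms $h^{p+1}\prod_{l=1}^p\partial^{\gamma^{(l)}}\hat\tau_{\beta_c}$ with $\sum_l\gamma^{(l)}=\gamma$, so Theorem \ref{thm:smooth} gives
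\[
|\partial^\gamma h(k)|\preceq\|k\|^{\alpha-|\gamma|}.
\]
Write $h=\sum_{j\geq0}h_j$, where $h_0(k)=(1-\phi(k))h(k)$ and $h_j(k)=(\phi(2^{j-1}k)-\phi(2^jk))h(k)$ for $j\geq1$. Each $h_j$ is smooth on the torus, is supported where $\|k\|\asymp2^{-j}$, and satisfies $|\partial^\gamma h_j|\preceq2^{-j(\alpha-|\gamma|)}$. Integrating by parts $d+1$ times, we find that the Fourier coefficients $\mathcal L$ of $h$ satisfy
\[
|\mathcal L(x)|\preceq\sum_{j\geq0}2^{-j(d+\alpha)}\bigl(1+2^{-j}\|x\|\bigr)^{-d-1}\preceq\langle x\rangle^{-d-\alpha}.
\]
In particular $\mathcal L\in\ell^1$ and $\hat{\mathcal L}=h$.

Since $\hat\tau_{\beta_c}$ is integrable, Fubini's theorem shows for any $\mathcal L'\in\ell^1$ that $\mathcal L'*\tau_{\beta_c}$ is the sequence of Fourier coefficients of $\hat{\mathcal L}'\hat\tau_{\beta_c}$. Thus $\mathcal L'*\tau_{\beta_c}=\delta_0$ if and only if $\mathcal L'=\mathcal L$. This proves existence and uniqueness, with $\mathcal C=\delta_0-\mathcal L$, and we have $\sum_x\mathcal C(x)=1-h(0)=1$. Finally, $\mathcal C$ is even, so that $h(k)=\sum_x\mathcal C(x)(1-\cos(k\cdot x))$. If $\mathcal C(x)$ were $o(\|x\|^{-d-\alpha})$ then this sum would be $o(\|k\|^\alpha)$ as $k\to0$, contradicting Theorem \ref{thm:main}.
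\end{proof}

\section{Open problems}

\noindent\textbf{Larger values of $\alpha$.}
Besides its role in \eqref{eq:pointwise}, the assumption $\alpha<1$ is what makes the short edges across a seam unlikely to be used. For $\alpha>1$ our bound on this probability is useless, and one would need to control the edges that are \emph{pivotal} at a seam instead.

\begin{problem}
Prove that $\hat\tau_{\beta_c}(k)\preceq\|k\|^{-\alpha}$ when $d=2$ and $1\leq\alpha<2$.
\end{problem}

\noindent\textbf{Irregular kernels.}
Shifting a box changes the probabilities of the long edges, and regularity is what makes this change small.

\begin{problem}
Does the upper bound of Theorem \ref{thm:main} hold under \eqref{eq:J} alone?
\end{problem}

\noindent\textbf{Convergence.}
By Theorem \ref{thm:smooth}, the rescaled functions $r^{d-\alpha}\tau_{\beta_c}(\lfloor rx\rfloor)$ have subsequential limits, all of which are smooth on $\R^d\setminus\{0\}$. We have not shown that the limit is unique.

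\begin{problem}
Let $d/3<\alpha<1$ and $J(x)=\|x\|_2^{-d-\alpha}$. Prove that $\|k\|_2^{\alpha}\,\hat\tau_{\beta_c}(k)$ converges as $k\to0$.
\end{problem}

\end{document}
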